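\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sk}{\operatorname{skew}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\spn}{\operatorname{sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent\textbf{Proof: }}
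\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{The topology of the stability regions of \\ vector Hill equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the set $\cS$ of strongly stable equations $y''+P(t)y=0$,
where $P$ is a periodic real symmetric $n\times n$ matrix.
Gelfand and Lidskii classified strongly stable Hamiltonian systems
up to deformation by their Krein signs and an index.
We show that for $n\ge2$ these invariants do not classify Hill equations,
and we determine all connected components of $\cS$.
A Gelfand--Lidskii region which meets $\cS$ contains
$1$, $|\pi_1SO(n)|$ or $2|\pi_1SO(n)|$ components,
according to whether none, one or both of the periodic and antiperiodic
Morse indices vanish.
We also obtain a model for the homotopy type of $\cS$ and the exact range
of dimensions in which it agrees with its Hamiltonian counterpart.
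In particular, the central region has the homotopy type of $\Omega SO(n)$.
\end{abstract}

\noindent\textbf{MSC-class:} 34B30; 34D20; 37J25; 22E67.

\section{Introduction}

The theory of parametric resonance revolves around the set of
\textit{strongly stable} linear periodic equations, those whose solutions
remain bounded after any small change of the coefficients.
Its connected components tell, for instance, whether a mechanical system
or a coupled focusing lattice can be retuned from one working point to another
without crossing a resonance (see \cite{YS}, \cite{QCDB} for background).
We determine these components for Hill equations with any number of
degrees of freedom, and give a model for their homotopy type.

To be precise, set $\Ss^1=\RR/2\pi\ZZ$ and let $\cP$ be the Banach space of
continuous maps $P$ from $\Ss^1$ to the real symmetric $n\times n$ matrices.
Let $\cS\subset\cP$ be the interior of the set of $P$ for which all solutions of
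\[ y''+P(t)y=0, \qquad y(t)\in\RR^n, \]
are bounded on $\RR$.
The space $\cP$ lies in the Banach space $\cH$ of Hamiltonian systems
\[ q'=Mp+Nq, \qquad p'=-N^Tp-Kq, \]
where $M,N,K$ are continuous loops of real matrices and $M,K$ are symmetric:
we identify $P$ with $(M,N,K)=(I,0,P)$.

For $\cH$ the problem was solved in 1955 by Gelfand and Lidskii \cite{GL},
building on the work of Krein \cite{Krein}.
Their classification was extended to other self-adjoint first order systems
in \cite{CH} and \cite{LF}.
In $\cH$ every differentiable path in the symplectic group with the right
periodicity is a fundamental matrix, and the problem becomes one about the group.
This is no longer so if the coefficients are constrained.
For definite Hamiltonians, Lalonde and McDuff \cite{LM} proved that
the short paths with stable endpoint form a connected set.
For Hill equations with $n=1$ the answer is classical
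(\cite{YS}, Chapter VIII), and the monodromy map is even a trivial fibration
with contractible fibers \cite{BST1}.
For $n\ge2$, Bott's index theory \cite{Bott} shows that some regions of
Gelfand and Lidskii contain no Hill equation.
We know of no earlier determination of the components of $\cS$ for any $n\ge2$.

We now recall the Hamiltonian invariants.
Identify $\RR^{2n}$ with $\CC^n$ by $z=p+iq$, so that $U(n)\subset Sp(2n,\RR)$.
The \textit{degree} of a loop in $Sp(2n,\RR)$ is the winding number of
the determinant of a homotopic unitary loop.

\begin{fact}[Krein, Gelfand, Lidskii]
\label{fact:GL}
A system is strongly stable in $\cH$ if and only if it has a fundamental matrix
$\gamma(t)e^{it\alpha}$, where $\gamma$ is a loop in $Sp(2n,\RR)$ and
$\alpha=\diag(\alpha_1,\dots,\alpha_n)$ is real, with
\begin{equation}
\label{eq:alpha}
0<|\alpha_1|\le\dots\le|\alpha_n|<1/2, \qquad
\alpha_j+\alpha_l\ne0 \ \textrm{ for all } j,l.
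\end{equation}
The signs $\sigma_j=\pm1$ of the $\alpha_j$ and the degree $d$ of $\gamma$
are arbitrary, and they label the connected components
of the set of such systems.
\end{fact}

We encode these labels in the sequence $m=(m_0,\dots,m_n)$,
\[ m_k=2d+\sigma_{k+1}+\dots+\sigma_n. \]
Thus $m$ is any sequence of integers with steps $\pm1$ and $m_n$ even.
Let $\cH(m)$ be the corresponding component, or \textit{region},
and set $\cP(m)=\cH(m)\cap\cP$.
For $P\in\cP(m)$, the numbers $m_0$ and $m_n$ are the Morse indices of
$y\mapsto-y''-Py$ with periodic and antiperiodic boundary conditions
(\cite{Bott}, \cite{Long}); the proofs of the theorems
do not use this interpretation.

\begin{theo}
\label{theo:main}
The set $\cS$ is the disjoint union of the open sets $\cP(m)$ with $\min m\ge0$.
The number of connected components of such a set $\cP(m)$ is
\[ \begin{cases}
1, & \textrm{if } m_0>0 \textrm{ and } m_n>0,\\
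|\pi_1SO(n)|, & \textrm{if exactly one of } m_0,m_n \textrm{ is zero},\\
2\,|\pi_1SO(n)|, & \textrm{if } m_0=m_n=0.
\end{cases} \]
\end{theo}

For $n\ge3$ these numbers are $1$, $2$ and $4$.
For $n=2$, each of the regions $(2,1,0)$, $(0,1,0)$ and $(0,1,2)$
contains infinitely many components.
In particular the \textit{central region} $m=(n,\dots,1,0)$,
which contains $P=\epsilon I$ for small $\epsilon>0$,
is disconnected in $\cP$ whenever $n\ge2$.

A pair $(X,A)$ is \textit{$c$-connected} if, for $0\le\ell\le c$, every map
from the ball $(\BB^\ell,\partial\BB^\ell)$ to $(X,A)$ is homotopic,
through maps of pairs, to a map into $A$.
If this holds for all $c$, the inclusion is a weak homotopy equivalence.

\begin{theo}
\label{theo:homotopy}
Assume $\min m\ge0$ and set $c=\min(m_0,\,m_n,\,2\min m+1)$.
\begin{enumerate}[(a)]
\item The pair $(\cH(m),\cP(m))$ is $c$-connected.
If $n\ge2$, it is not $(c+1)$-connected.
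\item If $c=0$, then $\cP(m)$ is weakly homotopy equivalent to
$\Omega SO(n)\times X$, where $X$ is an open subset of a finite dimensional
flag manifold. For the central region, $X$ is a point.
\end{enumerate}
\end{theo}

Both results follow from Theorem \ref{theo:model}, which replaces $\cP(m)$
by a set of loops defined by the surjectivity of finitely many
Fredholm operators.
To reach this model, we deform a family of Hill equations inside a larger
class of systems and then repair the deformation.
Such a two step construction of homotopies is used for scalar equations
in \cite{BST2}, where the repair is done by adding bumps.
Here two other repairs are needed.
A convexity argument restores the Legendre condition $M>0$,
and a fast oscillation of $M$ removes the gyroscopic term $N$.

In Section 2 we check that strong stability has the same meaning
in $\cP$ and in $\cH$.
Section 3 compares Hill equations with systems satisfying the Legendre condition.
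In Section 4 we pass to unitary systems and introduce the Fredholm operators,
and Section 5 contains the convexity argument.
In Section 6 we compute the codimension of the sets where surjectivity fails.
The main theorems are proved in Section 7, which ends with a criterion for
deformability to constant coefficients and an explicit example.

\section{The monodromy map and strong stability}

Let $\mu:\cP\to Sp(2n,\RR)$ be the monodromy map.
For $n\ge2$ it has critical points, so it is not evident that the elements
of $\cS$ are strongly stable in $\cH$.
The following lemma is known (see \cite{RR}); we include its short proof.

\begin{lemma}
\label{lemma:submersion}
If $P(0)$ has simple spectrum, then $\mu$ is a submersion at $P$.
\end{lemma}

\pf
Let $Y(t)$ be the $n\times2n$ matrix of fundamental solutions.
With the usual identification of tangent spaces of $Sp(2n,\RR)$ with symmetric
matrices, the derivative of $\mu$ is $Q\mapsto\int_0^{2\pi}Y^TQY\,dt$.
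If a symmetric matrix $\Sigma$ is orthogonal to the image,
then $Y\Sigma Y^T=0$ for all $t$.
Set $S_1=Y\Sigma Y'^T$ and $S_2=Y'\Sigma Y'^T$. Differentiating,
\[ S_1+S_1^T=0, \qquad S_1'=S_2, \qquad S_2'=S_1P-PS_1. \]
Thus $S_2$ is both symmetric and skew, hence zero,
and the skew matrix $S_1$ commutes with $P(0)$.
It follows that $S_1=0$, and then $\Sigma=0$.
\qed

\begin{prop}
\label{prop:intrinsic}
The set $\cS$ is the union of the sets $\cP(m)$.
\end{prop}

\pf
Clearly $\cP(m)\subset\cS$.
Take $P\in\cS$. The powers of $\mu(P)$ are bounded, so $\mu(P)$ is conjugate to
$e^{2\pi i\alpha}$ with $\alpha$ real diagonal and $|\alpha_j|\le1/2$.
Suppose that $\alpha_j+\alpha_l\in\ZZ$ for some $j\le l$.
The form $\int_0^{2\pi}|y|^2$ is positive definite on solutions.
By Krein's theorem on the motion of multipliers
(\cite{Krein}; \cite{YS}, Chapter III), the exponents of $P+\epsilon I$ are
therefore $\alpha_\nu+\kappa_\nu\epsilon+o(\epsilon)$, with all $\kappa_\nu>0$.
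Hence, for small $\epsilon>0$, both $P\pm\epsilon I$ are strongly stable in $\cH$.

Their sign sequences are different.
Indeed, consider the exponents which start with modulus $|\alpha_j|$.
If this modulus is $0$ or $1/2$, all their signs change with the sign of the
perturbation. Otherwise both signs occur among them;
the negative ones come first for $P+\epsilon I$ and last for $P-\epsilon I$.

Choose $\tilde P$ near $P$ with $\tilde P(0)$ of simple spectrum.
The segment $\tilde P+sI$, $|s|\le\epsilon$, lies in $\cS$ and joins different
regions, so one of its points is not strongly stable in $\cH$.
At this point $\mu$ is a submersion by Lemma \ref{lemma:submersion}.
All nearby symplectic matrices thus have bounded powers, a contradiction.
\qed

From now on all loops are smooth, and spaces of loops have the $C^\infty$ topology.
Convolution with a narrow mollifier shows that this does not change
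the weak homotopy type of an open subset of $\cP$ or of $\cH$.

\section{Hill equations and the Legendre condition}

Let $\cL(m)\subset\cH(m)$ be the set of systems with $M(t)>0$ for all $t$.
For real symmetric matrices $R>0$ and $S$, let $\tau(R,S)$ be the symplectic map
\[ q=R\tilde q, \qquad p=R^{-1}(\tilde p+S\tilde q). \]
If $R$ and $S$ are loops, this change of variables takes $(M,N,K)$
to a system with
\begin{equation}
\label{eq:gauge}
\tilde M=R^{-1}MR^{-1}, \qquad \tilde N=R^{-1}NR-R^{-1}R'+\tilde MS.
\end{equation}
The loop $\tau(R,S)$ is joined to the identity by
$\tau_s=\tau((1-s)I+sR,\,sS)$.
These changes of variables therefore preserve both $\cH(m)$ and $\cL(m)$.

They suffice to normalize $M$ and the symmetric part of $N$, but not the skew part.
To remove it we use a familiar device: fast oscillations in two directions
produce a drift along their commutator (see \cite{KJ}).

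\begin{prop}
\label{prop:legendre}
The inclusion $\cP(m)\subset\cL(m)$ is a weak homotopy equivalence.
\end{prop}

\pf
For a system in $\cL(m)$ take $R=M^{1/2}$ and $S=-\sym(R^{-1}NR-R^{-1}R')$,
and let $r_s$ be the change of variables by $\tau_s$.
By (\ref{eq:gauge}), $r_s$ is a deformation retraction of $\cL(m)$
onto the systems with $M=I$ and $N$ skew.
The map $r_1$ takes a system into $\cP(m)$ exactly when
\begin{equation}
\label{eq:flat}
\sk(R^{-1}NR-R^{-1}R')=0, \qquad R=M^{1/2}.
\end{equation}

Let $f:(\BB^\ell,\partial\BB^\ell)\to(\cL(m),\cP(m))$ be continuous.
We may assume that $f=(I,N,K)$ with $N$ skew; on $\partial\BB^\ell$ we have $N=0$.
Set $D_0=\diag(1,\dots,n)$ and let $D_1(t)$ be the symmetric matrix with
zero diagonal and entries $2N_{jl}(t)/(l-j)$, so that $[D_0,D_1]=-2N$.
For a large integer $\omega$, set
\[ X=D_0\cos\omega^2t+D_1\sin\omega^2t, \qquad
Y=-D_0\sin\omega^2t+D_1\cos\omega^2t \]
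and $R_s=I+sX/\omega$. Then $[X,Y]=[D_0,D_1]$ and
$R_1^{-1}R_1'=\omega Y-XY+O(1/\omega)$,
uniformly on $\BB^\ell\times\Ss^1$. Since $X$ and $Y$ are symmetric,
\[ \hat N:=R_1\sk(R_1^{-1}R_1')R_1^{-1}
=-\tfrac12[X,Y]+O(1/\omega)=N+O(1/\omega). \]
The systems $f_s=(R_s^2,\,(1-s)N+s\hat N,\,K)$, $s\in[0,1]$,
are thus uniformly close to $f$. For large $\omega$ they lie in $\cL(m)$,
which is open in the uniform topology.

By the choice of $\hat N$, the systems $f_1$ satisfy (\ref{eq:flat}).
On $\partial\BB^\ell$ the matrices $R_s$ are diagonal and $N=\hat N=0$,
so there (\ref{eq:flat}) holds for all $s$.
Hence $r_1\circ f_s$ is a homotopy of maps of pairs
from $f$ to a map into $\cP(m)$.
\qed

\section{Unitary systems and the operators $T_\theta$}

Fix $m$. Split the sequence $\sigma_1,\dots,\sigma_n$ into maximal runs
of equal signs, of lengths $n_1,\dots,n_r$, and set
\[ G=U(n_1)\times\dots\times U(n_r), \qquad
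\cI=\{0,\,n_1,\,n_1+n_2,\,\dots,\,n\}. \]
Notice that $\min m$ is attained at some $k\in\cI$.
Let $\Delta$ be the convex set of diagonal matrices $\alpha$ which satisfy
(\ref{eq:alpha}), have signs $\sigma_j$ and are constant on each run.
Let $\cF$ be the space of loops of degree $d$ in $U(n)$,
modulo right multiplication by $G$; it is connected.

A point $(uG,\alpha)\in\cF\times\Delta$ determines the system $z'=iAz$ in $\cH(m)$
with fundamental matrix $\Phi=ue^{it\alpha}$. Here
\begin{equation}
\label{eq:A}
A=-i\Phi'\Phi^*=u\alpha u^*-iu'u^*, \qquad M=\re A.
\end{equation}
Real parts and conjugates of matrices are always taken entry by entry.
Let $\cW\subset\cF\times\Delta$ be the open set where $\re A(t)>0$ for all $t$.

\begin{prop}
\label{prop:unitary}
The pair $(\cH(m),\cL(m))$ deformation retracts onto a copy of
$(\cF\times\Delta,\cW)$.
\end{prop}

\pf
Let $\cC$ be the set of $G$-conjugates of diagonal matrices
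satisfying (\ref{eq:alpha}) with signs $\sigma_j$.
Each system in $\cH(m)$ has a fundamental matrix $\gamma e^{it\alpha}$
with $\alpha\in\cC$.
The matrix $\gamma(0)$ carries the blocks $\CC^{n_l}$ to real spectral subspaces
of the monodromy. It carries multiplication by $i$ to the function of the
monodromy which equals $\pm i$ at $e^{\pm2\pi i\alpha_j}$.
By (\ref{eq:alpha}), these subspaces and this complex structure depend only on
the system, and do so continuously.
Hence $(\gamma,\alpha)$ is unique up to $(\gamma C,C^{-1}\alpha C)$, $C\in G$,
and can locally be chosen continuously.
In particular $\cF\times\Delta$ embeds in $\cH(m)$.

Every symplectic matrix is uniquely and smoothly a product $\tau(R,S)u$
with $u\in U(n)$ (the pre-Iwasawa decomposition; see \cite{Qin}
for its use in stability theory).
Write $\gamma=\tau(R,S)u$ and change variables by $\tau_s$.
This retracts $\cH(m)$ onto the systems with $\gamma$ unitary
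and preserves $\cL(m)$.
Now keep $u$ fixed and move each block of $\alpha$ along a segment to its
largest eigenvalue times the identity.
This stays in $\cC$, commutes with $G$ and ends in $\Delta$.
By (\ref{eq:A}) it does not decrease $M$, so it also preserves $\cL(m)$.
\qed

We shall describe $\cF$ by complex loops.
Let $\Lambda$ be the group of loops in $GL(n,\CC)$ and $\Lambda_d$ the set of those
whose determinant has winding number $d$.
For a real diagonal matrix $\alpha$ with $|\alpha_j|<1/2$,
let $B_\alpha$ be the group of loops $b\in\Lambda$ for which
$e^{-it\alpha}b^{\pm1}e^{it\alpha}$ have no positive frequencies.
These functions then extend boundedly and holomorphically to the lower half plane.
The mean value $b\mapsto\langle b\rangle$ is a homomorphism from $B_0$ to
$GL(n,\CC)$, and
\[ B_\alpha=\{b\in B_0\;|\;\langle b\rangle\in\Pi_\alpha\}, \]
where $\Pi_\alpha$ is the group of invertible matrices whose $(j,l)$ entry
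vanishes whenever $\alpha_j<\alpha_l$.
A loop $w$ is \textit{monomial} if $we_j=e^{id_jt}e_{\pi(j)}$
for some permutation $\pi$ and integers $d_j$.
We use the following factorization theorems
(\cite{PS}, Theorems 8.1.1, 8.1.2 and 8.7.2, in the variable $e^{-it}$).

\begin{fact}
\label{fact:PS}
\begin{enumerate}[(a)]
\item Every loop in $\Lambda$ is uniquely a product $ub$ with $u$ unitary,
$u(0)=I$ and $b\in B_0$. The factors depend continuously on the loop.
\item For each $\alpha$, every loop in $\Lambda$ is a product $\bar b_2wb_1^{-1}$
with $b_1,b_2\in B_\alpha$ and $w$ monomial.
\item For loops of the form $\bar b_2b_1^{-1}$, with $b_1,b_2\in B_0$ and
$\langle b_1\rangle=I$, the factors are unique and depend continuously on the loop.
\end{enumerate}
\end{fact}

The group $B=B_\alpha$ is the same for all $\alpha\in\Delta$,
and $GL(n,\CC)/\Pi_\alpha=U(n)/G$.
By item (a), $\cF=\Lambda_d/B$. We write $[g]$ for the class of $g$.
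Loops in $GL(n,\RR)$ act continuously on $\cF$ by left multiplication.

For $\theta\in\RR$, let $L^2_\theta$ be the Hilbert space of $\CC^n$-valued functions
with $\phi(t+2\pi)=e^{2\pi i\theta}\phi(t)$.
It has the orthogonal basis $e^{i\xi t}e_j$, $\xi\in\theta+\ZZ$.
We write $\spn\{\cdots\}$ for the closed span of the basis elements satisfying
the condition in braces.
Fix $\alpha\in\Delta$. We only consider \textit{regular} values of $\theta$,
those outside the sets $\pm\alpha_j+\ZZ$; the values $0$ and $1/2$ are regular.
The subspace $V_\theta=\spn\{\xi<\alpha_j\}$ of $L^2_\theta$ is invariant under $B$.
For a loop of matrices $g$, define
\[ T_\theta(g):V_\theta\oplus\overline{V_{-\theta}}\to L^2_\theta, \qquad
(f_1,f_2)\mapsto gf_1+\bar gf_2. \]
This operator is $\RR$-linear in $g$.
For $g\in\Lambda_d$, its surjectivity depends only on $[g]$
and is not affected by the action of real loops.

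The operators are diagonalized by Fact \ref{fact:PS}(b), as in the theory of
partial indices of Riemann--Hilbert problems (see \cite{Oh}).
For $g\in\Lambda_d$, write $\bar g^{-1}g=\bar b_2wb_1^{-1}$ with $b_1,b_2\in B$,
and set $g_1=gb_1$, $g_2=gb_2$. Then
\begin{equation}
\label{eq:birkhoff}
g_1=\bar g_2w, \qquad [g_1]=[g_2]=[g], \qquad d_1+\dots+d_n=2d.
\end{equation}
Set $\beta_j=-\alpha_{\pi(j)}-d_j$. By (\ref{eq:alpha}), $\beta_j\ne\alpha_j$.

\begin{prop}
\label{prop:index}
For $g\in\Lambda_d$ the operator $T_\theta(g)$ is Fredholm.
The map $(f_1,f_2)\mapsto gf_1$ identifies its kernel with
$g_1\spn\{\beta_j<\xi<\alpha_j\}$.
The orthogonal complement of its image is
$(g_1^*)^{-1}\spn\{\alpha_j<\xi<\beta_j\}$.
If $0\le\theta\le1/2$ and exactly $k$ of the numbers $|\alpha_j|$ are smaller than
$\theta$, its index is $m_k$.
\end{prop}

\pf
From (\ref{eq:birkhoff}),
\[ gV_\theta=g_1\spn\{\xi<\alpha_j\}, \qquad
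\overline{gV_{-\theta}}=g_1w^{-1}\spn\{\xi>-\alpha_j\}=g_1\spn\{\xi>\beta_j\}. \]
This gives the kernel and the image. The index is
\begin{equation}
\label{eq:index}
\sum_j\bigl(\lfloor\alpha_j-\theta\rfloor-\lfloor\beta_j-\theta\rfloor\bigr)
=\sum_j\bigl(d_j+\lfloor\alpha_j-\theta\rfloor
-\lfloor-\alpha_j-\theta\rfloor\bigr).
\end{equation}
For $0\le\theta\le1/2$, the difference of integer parts on the right is $0$ if
$|\alpha_j|<\theta$ and $\sigma_j$ otherwise.
\qed

Conjugation exchanges $\theta$ and $-\theta$, so it suffices to consider
$\theta\in[0,1/2]$.
After multiplication by $e^{-i\theta t}$, the operator $T_\theta(g)$ depends on
$\theta$ and $\alpha$ only through the number $k\in\cI$ of the proposition.
Let $Z_k\subset\cF$ be the closed set where it is not surjective, and set
\[ \cA=\cF\smallsetminus\bigcup_{k\in\cI}Z_k. \]
These sets do not depend on $\alpha$ and are invariant under real loops.
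By Proposition \ref{prop:index}, $[g]\in\cA$ if and only if
$\beta_j<\alpha_j$ for all $j$, and $\cA$ is empty if $\min m<0$.

\section{Admissible metrics form a convex set}

\begin{theo}
\label{theo:model}
The set $\cW$ is contained in $\cA\times\Delta$, and the inclusion is
a weak homotopy equivalence. Consequently, the pairs $(\cH(m),\cP(m))$ and
$(\cF,\cA)$ are weakly homotopy equivalent.
\end{theo}

The idea is that each point of $\cA\times\Delta$ can be moved into $\cW$ by a
real loop and that, in suitable coordinates, the loops which do so form
a convex set. We first prove the inclusion.

\begin{lemma}
\label{lemma:inclusion}
If $([u],\alpha)\in\cW$, with $u$ unitary, then $[u]\in\cA$.
\end{lemma}

\pf
Let $\phi$ be orthogonal to the image of $T_\theta(u)$.
By Proposition \ref{prop:index}, $\phi$ is smooth.
Set $\Phi=ue^{it\alpha}$.
Since $\phi\perp uV_\theta$ and $\bar\phi\perp uV_{-\theta}$,
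each component of $\Phi^*\phi$ and of $\Phi^*\bar\phi$ has only positive
frequencies, all in one class modulo $\ZZ$.
Now $-i(\Phi^*\phi)'=\Phi^*(-i\phi'-A\phi)$, and likewise for $\bar\phi$.
Parseval's formula gives
\[ \int_0^{2\pi}\phi^*(-i\phi'-A\phi)\,dt\ge0, \qquad
\int_0^{2\pi}\phi^*(i\phi'-\bar A\phi)\,dt\ge0, \]
where the second inequality is the conjugate of the one for $\bar\phi$.
Adding, we get $\int\phi^*(\re A)\phi\le0$. Thus $\phi=0$.
\qed

Let $\cQ$ be the convex cone of \textit{metrics},
i.e., of loops of real symmetric positive definite matrices.
Fix $(x,\alpha)\in\cF\times\Delta$.
For $h\in\cQ$, choose a unitary loop $u$ with $[u]=h^{-1/2}x$ and set
\[ g_h=h^{1/2}u, \qquad \Phi_h=g_he^{it\alpha}, \qquad
M_h=\re(-i\Phi_h'\Phi_h^*). \]
Then $[g_h]=x$ and $\Phi_h\Phi_h^*=h$.
Since $h$ is real, $M_h=h^{1/2}(\re A)h^{1/2}$, with $A$ as in (\ref{eq:A}).
Call $h$ \textit{admissible} for $(x,\alpha)$ if $M_h>0$ or, equivalently,
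if $(h^{-1/2}x,\alpha)\in\cW$.

\begin{lemma}
\label{lemma:schwarz}
Let $\Psi$ be a smooth $n\times2n$ matrix function with $\Psi\Psi^*=h\in\cQ$,
and let $\delta\ge0$. Assume that $\Theta=e^{i\delta t}\Phi_h^{-1}\Psi$ extends
to a bounded holomorphic function on the lower half plane,
smooth up to the boundary. Then
\[ M_h\ge\re(-i\Psi'\Psi^*)+\delta h. \]
\end{lemma}

\pf
On the real axis $\Theta\Theta^*=I$, so $-i\Theta'\Theta^*$ is Hermitian.
By the maximum principle for bounded functions on a half plane,
$\Theta\Theta^*\le I$ at $t-iy$ for all $y\ge0$.
Differentiating at $y=0$ yields $-i\Theta'\Theta^*\le0$.
From $\Psi=e^{-i\delta t}\Phi_h\Theta$ we have
\[ -i\Psi'\Psi^*=-\delta h-i\Phi_h'\Phi_h^*+\Phi_h(-i\Theta'\Theta^*)\Phi_h^*. \]
Now take real parts; the real part of a negative semidefinite
Hermitian matrix is negative semidefinite.
\qed

The convexity below is a boundary version of a well known fact about
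holomorphic vector bundles: a sum of metrics of nonpositive Griffiths curvature
again has nonpositive curvature.

\begin{prop}
\label{prop:convex}
The set of admissible metrics for $(x,\alpha)$ is convex.
It is nonempty if $x\in\cA$.
\end{prop}

\pf
Let $h=h_1+h_2$ with $h_1,h_2\in\cQ$, and set $\Psi=(\Phi_{h_1},\Phi_{h_2})$.
Then $\Psi\Psi^*=h$, and both blocks of $\Phi_h^{-1}\Psi$ have the form
$e^{-it\alpha}be^{it\alpha}$ with $b\in B$.
Lemma \ref{lemma:schwarz} with $\delta=0$ gives $M_h\ge M_{h_1}+M_{h_2}$.
Since $M_{sh}=sM_h$ for constant $s>0$, convexity follows.

Let $x=[g]\in\cA$ and take $g_1,g_2,w$ as in (\ref{eq:birkhoff}).
Choose $\delta>0$ and a real diagonal matrix $\eta$ with
$\beta_j+\delta\le\eta_j\le\alpha_j-\delta$. Set
\[ \Psi_0=g_1e^{it\eta}, \qquad \Psi=(\Psi_0,\bar\Psi_0), \qquad
h=\Psi\Psi^*=2\re(g_1g_1^*)\in\cQ. \]
Since $\bar g_1=g_2\bar w$, the columns of $\Psi$ are
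\[ \Psi_0e_j=e^{-i(\alpha_j-\eta_j)t}\,g_1e^{it\alpha}e_j, \qquad
\bar\Psi_0e_j=e^{-i(\eta_j-\beta_j)t}\,g_2e^{it\alpha}e_{\pi(j)}. \]
As $g_h^{-1}g_1$ and $g_h^{-1}g_2$ belong to $B$, Lemma \ref{lemma:schwarz} applies.
The matrix $\Psi'\Psi^*=2\re(\Psi_0'\Psi_0^*)$ is real,
so $M_h\ge\delta h>0$.
\qed

\noindent\textbf{Proof of Theorem \ref{theo:model}: }
Let $(x,\alpha):(\BB^\ell,\partial\BB^\ell)\to(\cA\times\Delta,\cW)$ be continuous.
A metric which is admissible at one point of $\BB^\ell$ is admissible nearby.
By Proposition \ref{prop:convex} and a partition of unity, there is a continuous
map $h:\BB^\ell\to\cQ$ which is admissible at every point.
Set $h_s=(1-s)I+sh$.
The homotopy $(h_s^{-1/2}x,\alpha)$ stays in $\cA\times\Delta$ and ends in $\cW$.
On $\partial\BB^\ell$ both $I$ and $h$ are admissible,
so there the whole homotopy lies in $\cW$.
Together with Lemma \ref{lemma:inclusion}, this proves the first claim.
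The second follows from Propositions \ref{prop:legendre} and \ref{prop:unitary},
since $\Delta$ is convex.
\qed

\section{General position}

In this section we assume $\min m\ge0$.
For $k\in\{0,n\}$ we take $\theta=0$ or $\theta=1/2$, respectively.
Then $T_\theta(g)$ is the complexification of the real operator
$f\mapsto gf+\overline{gf}$, from $V_\theta$ to the real functions in $L^2_\theta$.
We denote this real operator by $T^k(g)$; its real index is $m_k$.
For the other $k\in\cI$, let $T^k(g)$ be the complex operator $T_\theta(g)$,
with $|\alpha_k|<\theta<|\alpha_{k+1}|$.
The expected real codimension of $Z_k$ is therefore
\[ c_k=\begin{cases} m_k+1, & k\in\{0,n\},\\ 2m_k+2, & \textrm{otherwise},
\end{cases} \]
and $\min_{k\in\cI}c_k=c+1$.
For $0<k<n$ transversality may fail on $Z_0\cup Z_n$,
so these two sets will always be dealt with first.

\begin{lemma}
\label{lemma:transversal}
Let $g\in\Lambda_d$ and $k\in\cI$. If $0<k<n$, assume $[g]\notin Z_0\cup Z_n$.
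Let $f\in\ker T^k(g)$ and $\phi\in\ker T^k(g)^*$ be nonzero.
Then there is a loop $Y$ of real matrices with
$\re\langle T^k(iYg)f,\phi\rangle\ne0$.
\end{lemma}

\pf
Let $\psi$ be the function which corresponds to $f$ in
Proposition \ref{prop:index}. Then $T^k(iYg)f=2iY\psi$.
If the conclusion fails, the periodic matrix $\psi\phi^*$ is real.
By Proposition \ref{prop:index}, $\psi$ and $\phi$ have isolated zeros.

If $k\in\{0,n\}$, then $\phi$ is real and $\psi$ is purely imaginary.
Hence $\psi\phi^*=0$, a contradiction.

Let $0<k<n$. Away from a discrete set, $\psi\phi^*$ is real of rank one,
so $\bar\phi(t)$ is a nonzero multiple of $\phi(t)$.
Thus, for some $j$, neither $g_1^*\phi$ nor $g_1^*\bar\phi$ has identically
zero $j$-th component.
But $\bar\phi$ is orthogonal to the image of $T_{-\theta}(g)$.
By Proposition \ref{prop:index}, the interval $(\alpha_j,\beta_j)$ contains a point
of $\theta+\ZZ$ and a point of $-\theta+\ZZ$.
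It then contains their midpoint, which lies in $\frac12\ZZ$.
Hence $[g]\in Z_0\cup Z_n$, a contradiction.
\qed

\begin{lemma}
\label{lemma:avoid}
Let $D$ be a compact manifold, possibly with boundary, with $\dim D<c_k$,
and let $g:D\to\Lambda_d$ be smooth.
If $0<k<n$, assume that $[g]$ avoids $Z_0\cup Z_n$.
Then there are arbitrarily small loops $Y$ of real matrices
for which $[(I+iY)g]$ avoids $Z_k$.
\end{lemma}

\pf
Consider the triples $(\zeta,f,\phi)$, where $\zeta\in D$ and $f,\phi$ are unit
vectors in the kernels of $T^k(g(\zeta))$ and of its adjoint.
The operators are Fredholm, so these triples form a compact set.
By Lemma \ref{lemma:transversal}, there are real loops $Y_1,\dots,Y_\nu$ such that
at each triple one of the numbers $\re\langle T^k(iY_lg(\zeta))f,\phi\rangle$
is nonzero. For $a\in\RR^\nu$ and unit vectors $\phi$, set
\[ g_a=\Bigl(I+i\sum a_lY_l\Bigr)g, \qquad
F(\zeta,a,\phi)=T^k(g_a(\zeta))^*\phi. \]

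At a zero of $F$, the derivative in $\phi$ has image
$(\ker T^k(g_a(\zeta)))^\perp$.
The derivative in $(a,\phi)$ is therefore surjective at the zeros with $a=0$.
By the same compactness, it is surjective at all zeros with $|a|$ small.
These zeros form a manifold of dimension $\dim D+\nu-m_k-1$ in the real case
and $\dim D+\nu-2m_k-1$ in the complex case.
In the complex case we divide by the free action of the unit circle on $\phi$.
In both cases we obtain a manifold of dimension $\dim D+\nu-c_k<\nu$.
Its projection to the variable $a$ has measure zero.
\qed

\begin{prop}
\label{prop:connectivity}
The pair $(\cF,\cA)$ is $c$-connected. If $n\ge2$, it is not $(c+1)$-connected.
\end{prop}

\pf
A map $(\BB^\ell,\partial\BB^\ell)\to(\cF,\cA)$ lifts to the unitary loops,
which form a principal $G$-bundle over $\cF$.
Approximate the lift by a smooth map to $\Lambda_d$.
If $\ell\le c$, apply Lemma \ref{lemma:avoid} for $k=0$, $k=n$ and then for the
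remaining $k\in\cI$. The sets $Z_k$ are closed, so a small perturbation
preserves what was achieved before. Straight line homotopies
keep the boundary in $\cA$. This proves the first claim.

Let $n\ge2$. Choose $k\in\cI$ with $c_k=c+1$, and with $k\in\{0,n\}$ if possible.
We first construct $g$ for which $T^k(g)$ has corank one and, if $0<k<n$,
$[g]\notin Z_0\cup Z_n$.
Any monomial loop $w$ with $\pi^2=\mathrm{id}$, $d_{\pi(j)}=d_j$ and $\sum d_j=2d$
equals $g^Tg=\bar g^{-1}g$ for some unitary loop $g$ of degree $d$.
Indeed, $u\mapsto u^Tu$ is a principal $O(n)$-bundle over the symmetric unitary
matrices, and its pullback by $w$ is trivial because $\det w$ has even degree.
It thus suffices to choose $\pi$ and the $d_j$.

If $k\in\{0,n\}$, take $\pi=\mathrm{id}$ and choose the $d_j$ so that the terms
of (\ref{eq:index}) are $-1,\,m_k+1,\,0,\dots,0$.
Their sum is $m_k$, so $\sum d_j=2d$, and the corank is one.

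Otherwise $m_k=\min m$, so that $\sigma_k=1$ and $\sigma_{k+1}=-1$.
Also $n\ge3$, since for $n=2$ we would have $c_0=m_k+2\le c_k$.
Let $\pi$ exchange $k$ and $k+1$, and set $d_k=d_{k+1}=0$.
The two corresponding intervals $(\alpha_j,\beta_j)$ are
$(|\alpha_k|,|\alpha_{k+1}|)$ and its reflection in $0$.
Together they contain one point of $\theta+\ZZ$ and none of $\frac12\ZZ$.
Match the remaining $n-2$ signs like parentheses, each minus sign
opening and each plus sign closing.
Let $\pi$ exchange matched indices and fix the others.
Since $\min m\ge0$, at most $m_n=2d$ minus signs are unmatched.
Give them $d_j=1$, and give the other indices $d_j=0$.
To reach the sum $2d$, increase $d_j$ at a fixed point of $\pi$ or,
if there is none, add $d$ at both members of a matched pair.
For all these $n-2$ indices,
$\alpha_j-\beta_j=\alpha_j+\alpha_{\pi(j)}+d_j>0$, and $g$ is as required.

Among Fredholm operators of index $m_k$, those of corank $j$ form a submanifold
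with normal space $\operatorname{Hom}(\ker,\operatorname{coker})$,
of dimension $j(m_k+j)$ over the ground field \cite{Koschorke}.
The real codimension is $c+1$ for $j=1$ and at least $c+3$ for $j\ge2$.
A family over $\BB^{c+1}$ which is surjective on the boundary
thus has a homotopy invariant intersection number, modulo $2$,
with the stratum $j=1$.
By Lemma \ref{lemma:transversal}, the map $Y\mapsto T^k((I+iY)g)$ is transversal
to this stratum at $Y=0$.
So there is a small $(c+1)$-ball in $\Lambda_d$ around $g$ with intersection number $1$.
Apply Lemma \ref{lemma:avoid} to its boundary, for all indices in $\cI$ as before,
multiplying the whole ball by the resulting factors $I+iY$.
We obtain a map $(\BB^{c+1},\partial\BB^{c+1})\to(\cF,\cA)$ with intersection
number $1$. Homotopies of this map lift to $\Lambda_d$,
so it cannot be deformed into $\cA$.
\qed

\section{Proof of the main theorems}

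We are left with the sets $Z_k$ of codimension one,
which occur when $m_0$ or $m_n$ vanishes.
Their complements can be described explicitly.

\begin{prop}
\label{prop:product}
Let $k\in\{0,n\}$ and assume $m_k=0$.
Then $\cF\smallsetminus Z_k$ is homeomorphic to $\Omega\times U(n)/G$,
where $\Omega$ is homotopy equivalent to $\Omega SO(n)$.
Subsets invariant under real loops correspond to products $\Omega\times X$.
\end{prop}

\pf
If $k=n$, set $\theta=1/2$ and $\lambda=0$.
If $k=0$, set $\theta=0$ and $\lambda=\diag(\sigma_j/2)$.
In both cases $\tr\lambda=-d$, and the entries of $\hat\alpha=\alpha-\lambda$
lie in $(-1/2,1/2)$ and coincide only within runs.
Let $\Omega$ be the space of smooth maps $R:\RR\to GL(n,\RR)$ with $R(0)=I$
which are periodic if $k=n$ and antiperiodic if $k=0$.
In the second case $\sum\sigma_j=-2d$, so $n$ is even and $\Omega$ is nonempty.
In both cases the based real loops act simply transitively on $\Omega$,
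whence $\Omega\simeq\Omega SO(n)$.

For $g\in\Lambda_d$ set $\hat g=ge^{it\lambda}$.
Then $gV_\theta=\hat gH$, where $H=\spn\{\xi<0\}\subset L^2_{1/2}$.
The index being zero, $[g]\notin Z_k$ if and only if $\hat gH$ and
its conjugate are complementary.
Apply Fact \ref{fact:PS}(b), with $B_0$, to the periodic loop
$(\overline{\hat g})^{-1}\hat g$.
As in Proposition \ref{prop:index}, the two subspaces are complementary if and only
if the monomial factor is constant. It can then be absorbed in $b_2$, and
\[ \hat gb_1=\overline{\hat gb_2}, \qquad b_1,b_2\in B_0. \]
Set $v=\hat gb_1$. Then $\bar v=vC$, with $C=b_1^{-1}b_2\in B_0$.
Since $\bar C=C^{-1}$ also belongs to $B_0$, the loop $C$ is constant.
Thus $R=v\,v(0)^{-1}$ is real, and
\[ \hat g=Rb, \qquad R\in\Omega, \quad b\in B_0. \]
This factorization is unique, because real elements of $B_0$ are constant.
It is continuous by Fact \ref{fact:PS}(c).
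Conversely, any $g=Rbe^{-it\lambda}$ is a loop of degree $d$ with $[g]\notin Z_k$,
since $\hat gH=RH$ has the complement $R\bar H$.
Finally $e^{-it\lambda}Be^{it\lambda}=B_{\hat\alpha}$, so
$[g]\mapsto(R,\langle b\rangle\Pi_{\hat\alpha})$ is a homeomorphism onto
$\Omega\times GL(n,\CC)/\Pi_{\hat\alpha}=\Omega\times U(n)/G$.
Based real loops act only on the first factor.
\qed

\noindent\textbf{Proof of Theorem \ref{theo:homotopy}: }
Item (a) follows from Theorem \ref{theo:model} and
Proposition \ref{prop:connectivity}.
If $c=0$, then $m_0=0$ or $m_n=0$, and Proposition \ref{prop:product} gives
$\cA\cong\Omega\times X$ with $X\subset U(n)/G$ open.
By item (a), $X$ is nonempty. For the central region, $G=U(n)$.
\qed

\noindent\textbf{Proof of Theorem \ref{theo:main}: }
If $\min m<0$, then $\cA$ is empty, and so is $\cP(m)$.
Proposition \ref{prop:intrinsic} now gives the first statement.
Let $\min m\ge0$. By Theorem \ref{theo:model} we must count the components of $\cA$.
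Let $\cA'$ be obtained from $\cF$ by removing only those $Z_k$ for which
$k\in\{0,n\}$ and $m_k=0$. All other sets $Z_k$ have $c_k\ge2$.
Lemma \ref{lemma:avoid}, applied to points and paths in $\cA'$,
shows that $\cA\subset\cA'$ induces a bijection between path components.

If $m_0$ and $m_n$ are positive, then $\cA'=\cF$ is connected.
If exactly one of them vanishes, then $\cA'\cong\Omega\times U(n)/G$
has $|\pi_1SO(n)|$ components.

If both vanish, Proposition \ref{prop:product} with $k=n$ gives
$\cA'\cong\Omega\times X'$, where $X'$ consists of the classes
of constant loops $C\in U(n)$ outside $Z_0$.
The space $CV_0$ is spanned by the functions with negative frequencies and
by the constants in the subspace $E\subset\CC^n$ generated by
the vectors $Ce_j$ with $\sigma_j=1$. Here $\dim E=n/2$.
Thus $[C]\notin Z_0$ if and only if $E\oplus\bar E=\CC^n$.
Such subspaces $E$ correspond to complex structures on $\RR^n$
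and form two components, distinguished by orientation.
The map $[C]\mapsto E$ is a fibration of $U(n)/G$ over the Grassmannian
with connected fibers. Hence $X'$ has two components.
\qed

Every region $\cH(m)$ contains a system with constant coefficients.
For Hill equations we have instead the following criterion.

\begin{coro}
An equation $P\in\cP(m)$ outside the central region can be deformed in $\cS$ to one
with constant coefficients if and only if $m_0\ge n$.
In the central region this is possible in exactly one component.
\end{coro}

\pf
A constant $P\in\cP(m)$ has eigenvalues $(\nu_j+\alpha_j)^2$, where the $\nu_j$ are
integers with $\nu_j+\alpha_j>0$ and $\sum\nu_j=d$; all such choices occur.
These integers exist if and only if $d$ is at least the number of minus signs,
i.e., if and only if $m_0\ge n$.
In this case $m_n>0$, and $\cP(m)$ is connected, unless the region is central.
The constants in the central region form the convex set $0<P<\frac14I$.
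\qed

We close with an example in which the new invariant is visible through the
interpretation of $m$ by Morse indices. For $n=2$, consider the rotating saddle
\[ P_\epsilon(t)=(\epsilon-3)I+4\sqrt3
\begin{pmatrix}\cos4t&\sin4t\\ \sin4t&-\cos4t\end{pmatrix}. \]
Let $J$ be the rotation by $\pi/2$ and set $R=e^{2tJ}\diag(2+\sqrt3,\,1)\,e^{-tJ}$.
Then $R''+P_0R=0$ and $R'R^{-1}$ is symmetric, so that
\[ \int_0^{2\pi}\bigl(|y'|^2-y^TP_0y\bigr)dt=\int_0^{2\pi}|y'-R'R^{-1}y|^2\,dt \]
for periodic and antiperiodic $y$.
For small $\epsilon>0$, the antiperiodic problem for $P_\epsilon$ is thus positive
definite, and the periodic one has exactly two negative eigenvalues,
with the columns of $R$ as eigenfunctions.
By Bott's formula for the jumps of the index \cite{Bott},
$P_\epsilon$ lies in the central region.

Throughout this region the two negative periodic eigenfunctions are pointwise
independent: a combination with a zero could be continued antiperiodically
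and would have negative action.
They define a loop in $GL(2,\RR)$ whose winding number is constant on components.
It is $1$ for $P_\epsilon$ and $0$ for $\epsilon I$.
These two equations are therefore joined by a path of strongly stable
Hamiltonian systems, but by no path of strongly stable Hill equations.

\begin{thebibliography}{99}

\bibitem{Bott} Bott, R.,
\textsl{On the iteration of closed geodesics and the Sturm intersection theory},
Comm. Pure Appl. Math. 9, 171--206, 1956.

\bibitem{BST1} Burghelea, D., Saldanha, N. and Tomei, C.,
\textsl{The topology of the monodromy map of the second order ODE},
J. Differential Equations 227, 581--597, 2006.

\bibitem{BST2} Burghelea, D., Saldanha, N. and Tomei, C.,
\textsl{The geometry of the critical set of nonlinear periodic
Sturm-Liouville operators},
J. Differential Equations 246, 3380--3397, 2009.

\bibitem{CH} Coppel, W. A. and Howe, A.,
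\textsl{On the stability of linear canonical systems with periodic coefficients},
J. Austral. Math. Soc. 5, 169--195, 1965.

\bibitem{GL} Gelfand, I. M. and Lidskii, V. B.,
\textsl{On the structure of the regions of stability of linear canonical systems
of differential equations with periodic coefficients},
Uspekhi Mat. Nauk 10 (1), 3--40, 1955.

\bibitem{Koschorke} Koschorke, U.,
\textsl{Infinite dimensional K-theory and characteristic classes of
Fredholm bundle maps},
Proc. Sympos. Pure Math. 15, 95--133, 1970.

\bibitem{Krein} Krein, M. G.,
\textsl{Foundations of the theory of $\lambda$-zones of stability of a canonical
system of linear differential equations with periodic coefficients},
in: In memory of A. A. Andronov, 413--498, Izd. Akad. Nauk SSSR, Moscow, 1955.

\bibitem{KJ} Kurzweil, J. and Jarn\'{\i}k, J.,
\textsl{Limit processes in ordinary differential equations},
Z. Angew. Math. Phys. 38, 241--256, 1987.

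\bibitem{LM} Lalonde, F. and McDuff, D.,
\textsl{Positive paths in the linear symplectic group},
The Arnold--Gelfand mathematical seminars, 361--387, Birkh\"auser, 1997.

\bibitem{LF} Lidskii, V. B. and Frolov, P. A.,
\textsl{The structure of the stability regions of a selfadjoint system of
differential equations with periodic coefficients},
Mat. Sb. 71 (113), 48--64, 1966.

\bibitem{Long} Long, Y.,
\textsl{Index theory for symplectic paths with applications},
Progress in Mathematics 207, Birkh\"auser, 2002.

\bibitem{Oh} Oh, Y.-G.,
\textsl{Riemann--Hilbert problem and application to the perturbation theory
of analytic discs},
Kyungpook Math. J. 35, 39--75, 1995.

\bibitem{PS} Pressley, A. and Segal, G.,
\textsl{Loop groups}, Oxford University Press, 1986.

\bibitem{Qin} Qin, H.,
\textsl{A necessary and sufficient condition for the stability of linear
Hamiltonian systems with periodic coefficients},
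arXiv:1810.03971.

\bibitem{QCDB} Qin, H., Chung, M., Davidson, R. C. and Burby, J. W.,
\textsl{Spectral and structural stability properties of charged particle dynamics
in coupled lattices},
arXiv:1504.04315.

\bibitem{RR} Rifford, L. and Ruggiero, R.,
\textsl{Generic properties of closed orbits of Hamiltonian flows from
Ma\~n\'e's viewpoint},
Int. Math. Res. Not., no. 22, 5246--5265, 2012.

\bibitem{YS} Yakubovich, V. A. and Starzhinskii, V. M.,
\textsl{Linear differential equations with periodic coefficients},
vols. 1 and 2, Wiley, New York, 1975.

\end{thebibliography}
\end{document}
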